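\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\Laz}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Li}{\mathscr{L}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}{\mathrm{cl}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

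\title[Precobordism and the diagonal of projective space]{Bivariant precobordism and the diagonal of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the weak projective bundle formula of Annala and Yokura, for every bivariant precobordism theory over a Noetherian ring of finite Krull dimension. One classical blow up of $\PP^1\times\PP^n$ decomposes the diagonal of $\PP^n$, and the formula follows by induction on $n$. The structure of precobordism with line bundles, which was the main input of the original proof, comes out as a consequence. We also give a direct proof of their comparison with the cobordism of bundles of Lee and Pandharipande.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of the structure of an oriented cohomology theory, starting with its formal group law, is read off from its values on projective spaces. For Chow groups, and for the algebraic cobordism of Levine and Morel \cite{LM} in characteristic $0$, these values are computed from the localization sequence and homotopy invariance.

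Annala and Yokura \cite{AY} introduced \emph{bivariant precobordism theories} in order to work over a general base ring. Such a theory attaches to every morphism $X\to Y$ of quasi-projective derived schemes a graded group $\B^*(X\to Y)$, generated by cycles $[V\to X]$ with $V$ proper over $X$ and quasi-smooth over $Y$. Neither localization nor homotopy invariance is available here. Nevertheless, they proved the \emph{weak projective bundle formula}
\[
\B^*(\PP^n\times X\to Y)\cong\bigoplus_{i=0}^n\B^{*+n-i}(X\to Y).
\]
In this paper we deduce it from a single relation between smooth projective schemes, which involves neither $X$ nor $Y$.

\subsection*{Summary of main results}

Let $\iota:\PP^{n-1}\hookrightarrow\PP^n$ be a coordinate hyperplane and $p$ the coordinate point outside it. Rescaling one coordinate degenerates the diagonal $\Delta$ of $\PP^n$ into $p\times\PP^n$ and the graph of the projection from $p$. This gives
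\[
[\Delta]=[p\times\PP^n]+(\text{a class coming from }\PP^n\times\PP^{n-1})
\]
in $\B^*(\PP^n\times\PP^n)$. Letting both sides act as correspondences, we find that every $\alpha\in\B^*(\PP^n\times X\to Y)$ has the form
\[
\alpha=\PP^n\times\alpha|_p+\iota_*\alpha'.
\]
By induction the linear subspaces generate, and cutting with hyperplanes shows that they are independent. This is the whole proof of the weak projective bundle formula (Theorem \ref{WPBF}, which is \cite[Theorem 6.22]{AY}).

We then recover the other principal theorems of \cite{AY}. The precobordism with line bundles $\B^{*,1}$ is free over $\B^*$ on the classes $[\PP^i,\OO(1)]$ (Theorem \ref{Lines}). In characteristic $0$, bivariant cobordism with vector bundles extends the theory of Lee and Pandharipande (Theorem \ref{Comparison}). We take only definitions from \cite{AY}. The last theorem relies, as it does there, on the earlier comparison for cycles without bundles. The first two use no previous theorem about cobordism.

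\subsection*{Related work}

The proof in \cite[\S6]{AY} runs in the opposite direction. It first computes $\B^{*,1}$, using a derived blow up attached to each cycle, a tower of $\PP^1$-bundles over it, and the nilpotence of Chern classes. It then constructs two further bivariant theories $\B^{*,1}_{\mathrm{gl}}$ and $\B^*_{\PP^\infty}$, identifies both with $\B^{*,1}$, and embeds $\B^*(\PP^n\times X\to Y)$ into them. None of these steps occurs in our proof of Theorem \ref{WPBF}.

Annala extended the formula to nontrivial projective bundles in \cite{An2}, and to divisorial derived schemes in \cite{An3}. The former paper uses the computation of $\B^{*,1}$, and the latter treats trivial bundles by the argument of \cite{AY}. The thesis \cite{An4} is a streamlined account of these papers. We do not treat these extensions. For oriented motivic spectra, Annala and Iwasa \cite[Lemma 3.3.5]{AI} obtain the projective bundle formula from the blow up of $\PP^n$ at a point. They assume an excision property for blow ups, which is not among the axioms of precobordism.

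Our ingredients are classical, although to our knowledge they have not been applied to this problem before. Letting a decomposition of the diagonal act on cycles is the method of Bloch and Srinivas \cite{BS}. Projection from a point appears as a limit of automorphisms in \cite[Example III.9.8.3]{Ha}, and our family is an instance of the graph construction \cite[\S18.1]{Fu}. Near $\infty$ it agrees with \cite[Construction 6.14]{AY} for a hyperplane in $\PP^n$, but we use the fibre over $0$. The relation that we apply to it is the double point relation of Levine and Pandharipande \cite{LP}. In Section \ref{Bundles}, the passage from globally generated line bundles to cycles in projective space follows \cite[\S2.4]{LeeP}. Independence is detected by Chern classes throughout, as in \cite{LeeP,AY}.

\subsection*{Structure of the paper}

Section \ref{Background} recalls the definitions. Section \ref{Main} proves the weak projective bundle formula. Section \ref{Bundles}, which is not needed for that proof, treats cycles with bundles.

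\section{Bivariant precobordism theories}\label{Background}

Fix a Noetherian ring $A$ of finite Krull dimension and put $pt=\operatorname{Spec}A$. All derived schemes are quasi-projective over $A$, so proper morphisms are projective. Fibre products and vanishing loci are derived. Quasi-smooth morphisms are stable under composition and base change. They include all morphisms between smooth $A$-schemes, and the inclusion of the vanishing locus $\{\sigma=0\}$ of any section $\sigma$ of a line bundle. On $\PP^1$ we use coordinates $(s:t)$, with $0=(0:1)$ and $\infty=(1:0)$.

\subsection{Cycles and operations}

For a morphism $X\to Y$, let $\cM^d(X\to Y)$ be the group generated by equivalence classes $[V\to X]$ of proper morphisms such that $V\to Y$ is quasi-smooth of relative virtual dimension $-d$, with disjoint union as the sum. These groups form a bivariant theory \cite{FM,Yo} under the following operations.
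\begin{enumerate}
\item \emph{Pushforward} along a proper $Y$-morphism $f:X\to X'$:
\[
f_*[V\to X]=[V\to X'].
\]
\item \emph{Pullback} along any $g:Y'\to Y$:
\[
g^*[V\to X]=[V\times_YY'\to X\times_YY']\in\cM^*(X\times_YY'\to Y').
\]
\item \emph{Product} $\cM^*(X\to Y)\times\cM^*(Y\to Z)\to\cM^*(X\to Z)$:
\[
[V\to X]\bullet[V'\to Y]=[V\times_YV'\to X].
\]
\end{enumerate}
A \emph{bivariant ideal} $\I$ is a family of graded subgroups stable under pushforward, pullback, and multiplication on either side by arbitrary elements. The operations descend to the quotient $\B^*=\cM^*/\I$.

We write $\B^*(X)$ for the commutative ring $\B^*(X\xrightarrow{\id}X)$. A quasi-smooth morphism $f:X\to Y$ has the orientation $\theta(f)=[X\xrightarrow{\id}X]\in\B^*(X\to Y)$. If $f$ is also proper, then $f_!\gamma=f_*(\gamma\bullet\theta(f))$ defines a map $\B^*(X)\to\B^*(Y)$, which composes cycles with $f$. For a line bundle $\Li$ on $X$, the class $c_1(\Li)\in\B^1(X)$ is that of the vanishing locus of the zero section.

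\subsection{The precobordism relations}

\begin{defn}[{\cite[Definition 6.1]{AY}}]\label{Precob}
The quotient $\B^*$ is a \emph{precobordism theory} if the following hold.
\begin{enumerate}
\item If $W\to\PP^1\times X$ is proper and $W\to\PP^1\times Y$ is quasi-smooth, then the fibres over $0$ and $\infty$ satisfy $[W_0\to X]=[W_\infty\to X]$ in $\B^*(X\to Y)$.
\item For line bundles $\Li_1,\Li_2$ on $X$ and $\Li=\Li_1\otimes\Li_2$, we have
\begin{equation}\label{FGL}
\begin{split}
c_1(\Li)={}&c_1(\Li_1)+c_1(\Li_2)-c_1(\Li_1)\bullet c_1(\Li_2)\bullet[P_1\to X]\\
&-c_1(\Li_1)\bullet c_1(\Li_2)\bullet c_1(\Li)\bullet\bigl([P_2\to X]-[P_3\to X]\bigr)
\end{split}
\end{equation}
in $\B^1(X)$. Here $P_1=\PP_X(\Li_1\oplus\OO)$, $P_2=\PP_X(\Li_1\oplus\Li\oplus\OO)$ and $P_3=\PP_{\PP_X(\Li_1\oplus\Li)}(\OO(-1)\oplus\OO)$.
\end{enumerate}
\end{defn}

From now on $\B^*$ is a precobordism theory. We use the axioms only through the next lemma.

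\begin{lem}\label{Divisors}
\leavevmode
\begin{enumerate}
\item Let $[V\xrightarrow{v}X]\in\B^*(X\to Y)$ be a cycle, $\Li$ a line bundle on $X$, and $\sigma$ a section of $v^*\Li$. Then $c_1(\Li)\bullet[V\to X]=[\{\sigma=0\}\to X]$.
\item Let $C,D,E$ be effective Cartier divisors on a classical scheme $W$, with $C$ linearly equivalent to $D+E$, and let $j:D\hookrightarrow W$ be the inclusion. Then
\[
[C\to W]=[E\to W]+j_!\delta\quad\text{in }\B^1(W)
\]
for some $\delta\in\B^0(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply the first axiom to the vanishing locus of the section $s\sigma$ of $\OO(1)\boxtimes v^*\Li$ on $\PP^1\times V$.

For (2), take $\Li_1=\OO(D)$ and $\Li_2=\OO(E)$ in \eqref{FGL}. Every term on the right other than $c_1(\Li_2)$ is a multiple of $c_1(\Li_1)$. By (1), this says that $[C\to W]-[E\to W]$ is a multiple of $[D\to W]$. Finally, $[D\to W]\bullet[Z\to W]=j_![D\times_WZ\to D]$.
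\end{proof}

\section{The weak projective bundle formula}\label{Main}

Fix a morphism $X\to Y$. Let $\pi:\PP^n\times X\to X$ be the projection and put $h=c_1(\OO(1))\in\B^1(\PP^n\times X)$. This section proves the following theorem.

\begin{thm}[Weak projective bundle formula]\label{WPBF}
For every precobordism theory $\B^*$ and every $n\ge0$, the map
\[
\bigoplus_{i=0}^n\B^{*+n-i}(X\to Y)\to\B^*(\PP^n\times X\to Y),\qquad(\alpha_i)\mapsto\sum_{i=0}^nh^i\bullet\theta(\pi)\bullet\alpha_i,
\]
is an isomorphism of $\B^*(pt)$-modules.
\end{thm}

Let $x_0,\dots,x_n$ be the coordinates on $\PP^n$. We regard $\PP^i$ as the subspace $x_{i+1}=\dots=x_n=0$, write $\iota:\PP^{n-1}\hookrightarrow\PP^n$ for the inclusion and for its product with $X$, and put $p=(0:\dots:0:1)$. For a cycle $\beta=[V\to X]$, set
\[
\PP^i\times\beta=[\PP^i\times V\to\PP^n\times X],\qquad\PP^{-1}\times\beta=0.
\]
Then $\PP^n\times\beta=\theta(\pi)\bullet\beta$, and Lemma \ref{Divisors}(1) with $\sigma=x_i$ gives
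\begin{equation}\label{Cut}
h\bullet(\PP^i\times\beta)=\PP^{i-1}\times\beta.
\end{equation}
Hence $\PP^i\times\beta=h^{n-i}\bullet\theta(\pi)\bullet\beta$ is well defined for $\beta\in\B^*(X\to Y)$, and it is visibly $\B^*(pt)$-linear in $\beta$. We have to show that every class is uniquely a sum $\sum_{i=0}^n\PP^i\times\beta_i$.

\subsection{Degenerating the diagonal}

Let $n\ge1$.

\begin{cons}\label{Family}
Consider the rational map
\[
\PP^1\times\PP^n\dashrightarrow\PP^n,\qquad\bigl((s:t),x\bigr)\mapsto(tx_0:\dots:tx_{n-1}:sx_n).
\]
Its base ideal is $(x_0,\dots,x_{n-1},s)$ on the chart $tx_n\neq0$, is $(t,x_n)$ on the charts $sx_i\ne0$ with $i<n$, and is the unit ideal on the other standard charts. So the base scheme is the disjoint union of $0\times p$ and $\infty\times\PP^{n-1}$. Let $W$ be the classical blow up of $\PP^1\times\PP^n$ along this smooth centre. It is smooth and projective over $A$. Let $a:W\to\PP^n$ be induced by the second projection, and let $b:W\to\PP^n$ be the morphism extending the rational map. We need two fibres of $W\to\PP^1$.
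\begin{enumerate}
\item The fibre $C$ over $(1:1)$ is unaffected by the blow up, and the rational map is the identity there. So $(a,b)$ maps $C$ isomorphically onto the diagonal $\Delta\subset\PP^n\times\PP^n$.
\item The fibre over $0$ is the divisor $D+E$. Here $E$ is the exceptional divisor over $0\times p$, and $D\cong\mathrm{Bl}_p\PP^n$ is the strict transform of $0\times\PP^n$.
\item On the chart $t=x_n=1$, the rational map is the quotient map $\A^{n+1}\dashrightarrow\PP^n$, and $W$ is the blow up of the origin. So $(a,b)$ maps $E$ isomorphically onto $p\times\PP^n$.
\item Setting $s=0$ shows that $b|_D$ is the projection from $p$ onto $\PP^{n-1}$. So $(a,b)|_D$ factors through a morphism $e:D\to\PP^n\times\PP^{n-1}$.
\end{enumerate}
\end{cons}

\begin{prop}[Decomposition of the diagonal]\label{Diagonal}
There is a class $\Gamma\in\B^{n-1}(\PP^n\times\PP^{n-1})$ such that
\[
[\Delta]=[p\times\PP^n]+(\id\times\iota)_!\Gamma\quad\text{in }\B^n(\PP^n\times\PP^n).
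\]
\end{prop}

\begin{proof}
The divisors $C$ and $D+E$ are fibres of $W\to\PP^1$, hence linearly equivalent. Lemma \ref{Divisors}(2) gives $[C\to W]=[E\to W]+j_!\delta$. The maps $(a,b)$ and $e$ are proper and quasi-smooth, being morphisms between smooth projective $A$-schemes. Apply $(a,b)_!$ and put $\Gamma=e_!\delta$.
\end{proof}

\subsection{Proof of the formula}

Let $P$ and $Q$ be smooth projective $A$-schemes. A class $\gamma\in\B^*(P\times Q)$ acts as a \emph{correspondence} from $\B^*(P\times X\to Y)$ to $\B^*(Q\times X\to Y)$. On cycles, the action is
\begin{equation}\label{Action}
[Z\to P\times Q]\bigl([V\to P\times X]\bigr)=[Z\times_PV\to Q\times X].
\end{equation}
It respects the relations of $\B^*$ in both variables, because it is a composite of bivariant operations:
\begin{equation}\label{ActionBiv}
\gamma(\alpha)=r_*\bigl(q^*(\gamma\bullet\theta(\pr_1))\bullet\alpha\bigr),
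\end{equation}
where $\pr_1:P\times Q\to P$, $q:P\times X\to P$ and $r:P\times Q\times X\to Q\times X$ are the projections. For example, take $P=\PP^n$, $Q=pt$ and $Z=p$. We obtain a map to $\B^*(X\to Y)$, written $\alpha\mapsto\alpha|_p$, which replaces a cycle by its fibre over $p$.

\begin{cor}\label{Step}
For $n\ge1$, every $\alpha\in\B^*(\PP^n\times X\to Y)$ satisfies
\[
\alpha=\PP^n\times\alpha|_p+\iota_*\Gamma(\alpha).
\]
\end{cor}

\begin{proof}
By \eqref{Action}, the three classes in Proposition \ref{Diagonal} send $\alpha$ to $\alpha$, to $\PP^n\times\alpha|_p$ and to $\iota_*\Gamma(\alpha)$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{WPBF}]
We show by induction on $n$ that every $\alpha$ is a sum $\sum_{i\le n}\PP^i\times\beta_i$. The case $n=0$ is trivial. For $n\geq1$, the class $\Gamma(\alpha)\in\B^*(\PP^{n-1}\times X\to Y)$ is a sum $\sum_{i<n}\PP^i\times\beta_i$. Corollary \ref{Step} gives the claim with $\beta_n=\alpha|_p$.

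For uniqueness, note that by \eqref{Cut}, for every $m\le n$,
\begin{equation}\label{Top}
\pi_*\Bigl(h^m\bullet\sum_{i\le m}\PP^i\times\beta_i\Bigr)=\pi_*(\PP^0\times\beta_m)=\beta_m.
\end{equation}
So a vanishing sum has no highest nonzero coefficient.
\end{proof}

\begin{rem}
Although the proof does not need it, $\Gamma$ is explicit. Since $C$ does not meet $D$, the last term of \eqref{FGL} vanishes, and we may take
\[
\Gamma=[D]-[\PP_{D\cap E}(\OO(D)\oplus\OO)],
\]
with both cycles mapped by $e$. Iterating Corollary \ref{Step} therefore inverts the map of Theorem \ref{WPBF} at the level of cycles.
\end{rem}

\section{Bivariant cobordism with bundles}\label{Bundles}

We now derive the two results of \cite{AY} on cycles $[V\to X,\cE]$ carrying a vector bundle $\cE$ on $V$.

\subsection{Definitions and relations}

Let $\cM^{d,r}(X\to Y)$ be defined like $\cM^d(X\to Y)$, with each cycle carrying a bundle of rank $r$. Pushforward keeps the bundle, and pullback pulls it back. There are two settings, each with a theory $\cN$ of cycles with bundles.
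\begin{enumerate}
\item[(a)] Let $\B^*=\cM^*/\I$ be a precobordism theory. Put $\cN=\cM^{*,1}$, where the product tensors the line bundles. Embed $\cM^*$ in $\cN$ using the trivial line bundle.
\item[(b)] Let $A$ be a field of characteristic $0$, and take all cycle groups with coefficients in the Lazard ring $\Laz$. Bivariant algebraic cobordism \cite{An1} is a quotient $\Omega^*=\cM^*/\I$, where $\I$ is generated by the relations of Lowrey and Sch\"urg \cite{LS}. Put $\cN=\cM^{*,*}$, where the product takes direct sums. Embed $\cM^*$ in $\cN$ using the zero bundle.
\end{enumerate}
Let $\langle\I\rangle$ be the bivariant ideal of $\cN$ generated by $\I$. By definition \cite[Definitions 6.6 and 5.7]{AY}, the quotient $\cN/\langle\I\rangle$ is $\B^{*,1}$ in case (a) and $\Omega^{*,*}$ in case (b).

For a proper morphism $f:Z\to X$ and a bundle $\cE$ on $Z$, of rank one in case (a), define
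\[
f^\cE_*:\cM^*(Z\to Y)\to\cN(X\to Y),\qquad[V\xrightarrow{v}Z]\mapsto[V\xrightarrow{fv}X,v^*\cE].
\]
The images of these maps generate $\cN(X\to Y)$. The following description of the relations is due to Annala and Yokura \cite[Propositions 5.12 and 6.8]{AY}. We include a short proof.

\begin{lem}\label{Relations}
The group $\langle\I\rangle(X\to Y)$ is the sum of the subgroups $f^\cE_*\I(Z\to Y)$.
\end{lem}

\begin{proof}
Call this sum $\J$. It contains $\I$, and it lies in $\langle\I\rangle$ because $f^\cE_*\alpha=f_*([Z\xrightarrow{\id}Z,\cE]\bullet\alpha)$. It is stable under pushforward and pullback, by composing $f$ or changing its base. For products, take $\alpha\in\cM^*(Z\to Y)$, a proper $g:T\to Y$, a bundle $\cF$ on $T$, and $\beta\in\cM^*(T\to Y')$. Evaluating on cycles gives
\[
f^\cE_*\alpha\bullet g^\cF_*\beta=k^\cG_*(g^*\alpha\bullet\beta),
\]
where $k$ is the map $Z\times_YT\to X$, and $\cG$ is the tensor product in case (a), or the direct sum in case (b), of the pullbacks of $\cE$ and $\cF$. If $\alpha$ or $\beta$ lies in $\I$, then so does $g^*\alpha\bullet\beta$. Hence $\J$ is a bivariant ideal.
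\end{proof}

In particular, each $f^\cE_*$ descends to the quotient theories.

\subsection{Structure of $\B^{*,1}$}

For $\beta\in\B^*(X\to Y)$, the cross product $[\PP^i,\OO(1)]\times\beta$ is given on a cycle $[V\to X]$ by $[\PP^i\times V\to X,\OO(1)]$. Thus, for any $n\ge i$,
\begin{equation}\label{Cross}
[\PP^i,\OO(1)]\times\beta=\pi^{\OO(1)}_*(\PP^i\times\beta).
\end{equation}

\begin{thm}[{\cite[Theorems 6.12 and 6.13]{AY}}]\label{Lines}
For every precobordism theory $\B^*$, the map
\[
\bigoplus_{i\ge0}\B^{*+i}(X\to Y)\to\B^{*,1}(X\to Y),\qquad(\beta_i)\mapsto\sum_i[\PP^i,\OO(1)]\times\beta_i,
\]
is an isomorphism. Hence the classes $[\PP^i,\OO(1)]$ form a basis of $\B^{*,1}(pt)$ over $\B^*(pt)$, and the cross product
\[
\B^{*,1}(pt)\otimes_{\B^*(pt)}\B^*(X\to Y)\to\B^{*,1}(X\to Y)
\]
is an isomorphism.
\end{thm}

Theorem \ref{WPBF} will take care of globally generated line bundles. We reduce to these by an analogue of the relation $(1-[\OO(1)])^{n+1}=0$ in $K_0(\PP^n)$.

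\begin{lem}\label{GlobGen}
The group $\B^{*,1}(X\to Y)$ is generated by cycles whose line bundle is globally generated.
\end{lem}

\begin{proof}
Through the transformation $\B^*\to\B^{*,1}$, formula \eqref{ActionBiv} lets correspondences act on $\B^{*,1}$. On cycles this is \eqref{Action}, with the line bundle pulled back from $V$. So Proposition \ref{Diagonal} yields Corollary \ref{Step} for $\B^{*,1}$ as well.

Let $u$ be the operator on $\B^{*,1}(\PP^n\times X\to Y)$ given by multiplication with $[\id_{\PP^n\times X},\OO(1)]$. It twists the line bundle of a cycle by $\OO(1)$, and it commutes with $\iota_*$. As $\OO(1)$ is trivial on $p$, we have $((1-u)\alpha)|_p=0$. By Corollary \ref{Step}, the image of $1-u$ lies in that of $\iota_*$. Since $u=1$ when $n=0$, induction gives $(1-u)^{n+1}=0$.

Now let $[V\xrightarrow{v}X,\Li]$ be a cycle. There is a morphism $g:V\to\PP^n$, for some $n$, such that $\Li\otimes g^*\OO(1)$ is globally generated. Indeed, the classical argument applies. Embed $V$ in a projective space, and cover it by finitely many affine opens $V_F=\{F\ne0\}$, for forms $F$ of a common degree $d$. As $V$ is quasi-compact and separated, $H^0(V_F,\Li)=\operatorname{colim}_mH^0(V,\Li(md))$. So $\Li(md)$ is globally generated for large $m$, and we let $g$ be given by the monomials of degree $md$.

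Apply $(1-u)^{n+1}$ to $[V\xrightarrow{(g,v)}\PP^n\times X,\Li]$ and push forward to $X$. We obtain
\[
[V\to X,\Li]=\sum_{l=1}^{n+1}(-1)^{l+1}\binom{n+1}{l}[V\to X,\Li\otimes g^*\OO(l)],
\]
and all the line bundles on the right are globally generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lines}]
If $\Li$ is globally generated, then $\Li\simeq g^*\OO(1)$ for some $g:V\to\PP^n$, and
\[
[V\xrightarrow{v}X,\Li]=\pi^{\OO(1)}_*[V\xrightarrow{(g,v)}\PP^n\times X].
\]
By Theorem \ref{WPBF} and \eqref{Cross}, this class is in the image. Surjectivity follows from Lemma \ref{GlobGen}.

For injectivity, define $\chi_m:\cM^{*,1}(X\to Y)\to\B^{*+m}(X\to Y)$ by
\[
\chi_m[V\xrightarrow{v}X,\Li]=v_*\bigl(c_1(\Li)^m\bullet\theta(V\to Y)\bigr).
\]
Vanishing loci commute with base change, so $\chi_m(f^\Li_*\alpha)=f_*(c_1(\Li)^m\bullet\alpha)$. By Lemma \ref{Relations}, $\chi_m$ descends to $\B^{*,1}$. By \eqref{Cross} and \eqref{Top}, it sends $\sum_{i\le m}[\PP^i,\OO(1)]\times\beta_i$ to $\beta_m$. So again a vanishing sum has no highest nonzero coefficient.
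\end{proof}

\subsection{Relation to the theory of Lee and Pandharipande}

Let $A$ be a field of characteristic $0$. For a scheme $S$, the group $\omega_{*,*}(S)$ of \cite{LeeP} is generated by cycles $[V\to S,\cE]$, with $V$ smooth over $A$ and projective over $S$. Its relations come from projective morphisms $W\to S\times\PP^1$, with $W$ smooth and carrying a bundle $\cE$. If the fibre $C$ over a rational point of $\PP^1$ is smooth, and the fibre over $0$ is a sum $D+E$ of smooth divisors meeting transversally, then
\[
[C,\cE]-[D,\cE]-[E,\cE]+[\PP_{D\cap E}(\OO(D)\oplus\OO),\cE]=0.
\]
The rank zero part is the double point cobordism $\omega_*(S)$ of \cite{LP}.

Write $Z_\cl$ for the classical truncation of $Z$. We use the following known result. For every quasi-projective derived scheme $Z$, there is an isomorphism
\begin{equation}\label{RankZero}
\nu_Z:\omega_*(Z_\cl)\xrightarrow{\ \cong\ }\Omega^{-*}(Z\to pt),\qquad[V\to Z_\cl]\mapsto[V\to Z].
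\end{equation}
It is the composite of the identifications of $\omega_*$ with Levine--Morel bordism \cite{LP}, of the latter with derived bordism \cite{LS}, and of derived bordism with $\Omega^{-*}(Z\to pt)$ \cite{An1}. Its formula shows that it commutes with proper pushforward.

\begin{thm}[{\cite[Theorem 5.28]{AY}}]\label{Comparison}
For every quasi-projective derived scheme $X$, the rule $[V\to X_\cl,\cE]\mapsto[V\to X,\cE]$ defines an isomorphism
\[
\nu:\omega_{*,*}(X_\cl)\to\Omega^{-*,*}(X\to pt).
\]
\end{thm}

\begin{proof}
For $f:Z\to X$ proper and $\cE$ a bundle on $Z$, the formula for $f^\cE_*$ takes double point relations to double point relations. So it also defines $f^\cE_*:\omega_*(Z_\cl)\to\omega_{*,*}(X_\cl)$. Conversely, the relation attached to $W\to X_\cl\times\PP^1$ and $\cE$ is $f^\cE_*\rho$, where $f$ is the map $W\to X$ and $\rho$ is the rank zero relation attached to the graph $W\to W\times\PP^1$. By \eqref{RankZero}, $\rho$ vanishes in $\Omega^*(W\to pt)$. Hence $\nu$ is well defined, and
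\begin{equation}\label{Nu}
\nu\circ f^\cE_*=f^\cE_*\circ\nu_Z.
\end{equation}

In the other direction, define $\kappa:\cN(X\to pt)\to\omega_{*,*}(X_\cl)$ by
\[
\kappa\bigl(\lambda[V\xrightarrow{v}X,\cE]\bigr)=v^\cE_*\,\nu_V^{-1}\bigl(\lambda[V\xrightarrow{\id}V]\bigr),\qquad\lambda\in\Laz.
\]
Since the maps \eqref{RankZero} commute with pushforward,
\begin{equation}\label{Kappa}
\kappa(f^\cE_*\alpha)=f^\cE_*\,\nu_Z^{-1}(\bar\alpha)
\end{equation}
for every $\alpha\in\cM^*(Z\to pt)$ with class $\bar\alpha\in\Omega^*(Z\to pt)$. By Lemma \ref{Relations}, $\kappa$ descends to $\Omega^{-*,*}(X\to pt)$. The source and the target of $\nu$ are both generated by the images of the maps $f^\cE_*$. So \eqref{Nu} and \eqref{Kappa} show that $\kappa$ is inverse to $\nu$.
\end{proof}

\end{document}
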